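\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[a4paper,margin=3cm]{geometry}

\def\Prob{\mathrm{P}}
\def\E{\mathrm{E}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Meta-analysis of mid-p-values: sharp bounds and the price of discreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mid-p-value is not a valid p-value, but it is dominated by a uniform variable in the convex order. Rubin-Delanchy, Heard and Lawson used this to obtain exponential tail bounds for sums and products of mid-p-values. We show that both tails are at most twice their values for uniform variables, for any number $n$ of tests, and that the constant two is optimal. For independent tests we then find the worst case itself, uniformly over significance levels bounded away from one half. It exceeds the uniform tail by a relative amount of order at most $1/n$, and we determine the leading term of the excess. In particular, for large $n$, Fisher's method is valid for mid-p-values once $3/n$ is added to the chi-square critical value, and no smaller constant than three will do.
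\end{abstract}

\section{Introduction}
Suppose that a hypothesis is tested with a statistic $T$ whose null distribution $\Prob_0$ may have atoms, and write $T^*$ for an independent copy of $T$. The mid-p-value \citep{lancaster},
\[
Q=\Prob_0(T^*>T)+\tfrac12\Prob_0(T^*=T),
\]
gives half weight to ties. Under the null hypothesis it is \emph{sub-uniform}, meaning that
\[
\E\{h(Q)\}\le \E\{h(U)\}\quad\text{for every convex } h,
\]
where $U$ is uniform on $[0,1]$ \citep{hwang,rhl}. A sub-uniform variable $X$ satisfies $\Prob(X\le u)\le 2u$ \citep{meng}, and equality is possible. Doubling each mid-p-value before combining is therefore safe, but the cost grows exponentially with the number of tests.

\citet{rhl} showed that the convex order allows a much smaller correction. They proved exponential bounds for the average and for Fisher's statistic. They also proved that Fisher's method is eventually conservative when the mid-p-values share one fixed distribution. \citet{wang} carried their bounds over to the larger class of p*-variables, and observed that methods such as Fisher's must pay some penalty. When the individual null distributions are known, \citet{cw23,cw25} give moment-matched approximations that are asymptotically exact at a fixed level. We are not aware of earlier work that determines the penalty in the distribution-free problem.

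This article determines it to leading order, and gives finite-sample bounds with the optimal constant. Several of the tools are established ones. Bounding a tail through a convex function and log-concavity is the method of \citet{bentkus} and \citet{pinelis}. Induction on a tail inequality is used by \citet{dz} for bounded martingales and by \citet{htw} for sums of uniform variables. Our asymptotic analysis uses exponential tilting and Lindeberg's replacement method, and its extremal examples exploit the lattice effect familiar from \citet{esseen}.

Section~\ref{sec:main} summarises the results and Section~\ref{sec:example} applies one of them to a classical example. Section~\ref{sec:details} gives full statements and comparisons, and Section~\ref{sec:conclusion} records what remains open. Proofs are in the Appendix.

\section{Main results}\label{sec:main}
Let $Q_1,\dots,Q_n$ be independent mid-p-values with arbitrary, possibly different, null distributions. Probabilities are computed under the joint null hypothesis, and $U_1,\dots,U_n$ are independent uniform variables on $[0,1]$.

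For any positive weights $a_i$ and any $s$,
\begin{equation}\label{eq:sum2}
\Prob\Big(\sum a_iQ_i\le s\Big)\le 2\,\Prob\Big(\sum a_iU_i\le s\Big).
\end{equation}
With equal weights this is never worse than the bounds in Theorem 1 of \citet{rhl}, which include $\Prob(1/2-n^{-1}\sum Q_i\ge t)\le\exp(-6nt^2)$. The method of Bentkus and Pinelis gives \eqref{eq:sum2} with $e$ in place of $2$.

Let $F_n=-2\sum\log Q_i$, and let $S_k$ be the chi-square survival function with $k$ degrees of freedom. For every $x$,
\begin{equation}\label{eq:fisher2}
\Prob(F_n\ge x)\le 2S_{2n}(x).
\end{equation}
For all $x\ge2n$ this is strictly smaller than the earlier bound $\exp\{n-x/2-n\log(2n/x)\}$.

Inequalities \eqref{eq:sum2} and \eqref{eq:fisher2} also hold under sequential dependence. Our principal result is that independence brings the factor two down to $1+O(1/n)$, with an exact leading term. For Fisher's statistic, uniformly in $x\ge 2n$,
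\[
\sup\Prob(F_n\ge x)=S_{2n}(x)+\frac{3\,|S_{2n}'(x)|}{n(2-2n/x)}\Big\{1+O\Big(\frac{\log^2n}{n}\Big)\Big\},
\]
where the supremum is over all null distributions of the $n$ tests. A corresponding formula holds for sums.

\section{Example: combining contingency tables}\label{sec:example}
\citet{barnard} combines contingency tables through $\sum(1/2-Q_i)/\sigma_i$, where $\sigma_i$ is the null standard deviation of $Q_i$. His two experiments give $Q_1=1/7$ and $Q_2=1/9$, with $\sigma_1\approx0.2706$ and $\sigma_2\approx0.2593$.

Apply \eqref{eq:sum2} with $a_i=1/\sigma_i$. The observed value $s=\sum Q_i/\sigma_i$ is smaller than every $a_i$, so the right-hand side is twice the volume of a simplex, namely $2s^n\prod\sigma_i/n!$. This gives a valid p-value of $0.064$, where \citet{rhl} obtain $0.12$ by numerical optimisation. If the second result is observed once more, the two figures become $0.016$ and $0.036$.

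\section{Meta-analysis of mid-p-values: further details}\label{sec:details}
We state the results for general sub-uniform variables. Call $X_1,\dots,X_n$ \emph{sequentially sub-uniform} if the conditional distribution of each $X_i$ given its predecessors is sub-uniform. Independent sub-uniform variables are a special case. Every p*-variable is stochastically larger than some sub-uniform variable \citep{wang}, so all our upper bounds also apply to independent p*-variables.

\subsection{Sums of mid-p-values}
\begin{theorem}\label{thm:sum}
Let $X_1,\dots,X_n$ be sequentially sub-uniform and let $a_1,\dots,a_n>0$. For every $s$,
\[
\Prob\Big(\sum a_iX_i\le s\Big)\le 2\,\Prob\Big(\sum a_iU_i\le s\Big).
\]
For $s\le\sum a_i/2$, the right-hand side is at most $\inf_{h\ge0}\E\exp\{h(s-\sum a_iU_i)\}$.
\end{theorem}

With equal weights, the last expression is the best bound in Theorem 1 of \citet{rhl}. For an average of $0.4$ from $100$ mid-p-values, the bound $\exp(-6nt^2)\approx0.0025$ falls to about $0.0005$.

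The constant cannot be reduced for any $n$, as $X_i=1/2$ and $s=\sum a_i/2$ show. Under sequential dependence, equality also occurs throughout $0<s\le1/2$ when all $a_i=1$. To see this, take $X_1,\dots,X_{n-1}$ independent and uniform, and give $X_n$ an atom of mass $2u$ at $u=s-\sum_{i<n}X_i$ whenever $u>0$.

Independent variables cannot adapt in this way. Let $G_n$ be the distribution function of $\sum U_i$. For $0<s<n/2$, let $\vartheta>0$ solve
\[
1/\vartheta-1/(e^{\vartheta}-1)=s/n .
\]

\begin{theorem}\label{thm:sumsharp}
Fix $\epsilon>0$. As $n\to\infty$, uniformly in $0<s\le n/2-\epsilon\sqrt n$,
\[
\sup\Prob\Big(\sum X_i\le s\Big)=G_n(s)+\frac{3\,G_n'(s)}{2n\vartheta}\Big\{1+O\Big(\frac{\log^2n}{n-2s}\Big)\Big\}.
\]
The supremum may be taken over independent sub-uniform variables or over independent mid-p-values.
\end{theorem}

The proof shows that $G_n'(s)=O\{\vartheta G_n(s)\}$ in this range. The worst case is therefore $G_n(s)\{1+O(1/n)\}$, however small $G_n(s)$ is.

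\subsection{Products of mid-p-values (Fisher's method)}
From now on $F_n=-2\sum\log X_i$, and $t_{\alpha,n}$ is defined by $S_{2n}(t_{\alpha,n})=\alpha$.

\begin{theorem}\label{thm:fisher}
Let $X_1,\dots,X_n$ be sequentially sub-uniform. For $x>0$ put $\eta=1-S_{2n-2}(x)/S_{2n}(x)$, with $S_0=0$. Then
\[
\Prob(F_n\ge x)\le(1+1/\eta)^{\eta}S_{2n}(x)\le 2S_{2n}(x).
\]
For $x\ge2n$, we have $2S_{2n}(x)<\exp\{n-x/2-n\log(2n/x)\}$.
\end{theorem}

Choosing the last variable adaptively, as above, gives probability $S_{2n}(x-2\log2)$. This is asymptotic to $2S_{2n}(x)$ as $x\to\infty$, so the constant two is optimal for each $n$. At a fixed level $\eta=O(n^{-1/2})$, and the factor $(1+1/\eta)^\eta$ tends to one. Under independence the exact rate is as follows.

\begin{theorem}\label{thm:fishersharp}
As $n\to\infty$, uniformly in $x\ge2n$,
\[
\sup\Prob(F_n\ge x)=S_{2n}(x)+\frac{3\,|S_{2n}'(x)|}{n(2-2n/x)}\Big\{1+O\Big(\frac{\log^2n}{n}\Big)\Big\}.
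\]
The supremum may be taken over independent sub-uniform variables or over independent mid-p-values.
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\alpha_0<1/2$. There is an $N$, depending only on $\alpha_0$, such that
\[
\Prob(F_n\ge t_{\alpha,n}+3/n)\le\alpha
\]
for all $n\ge N$, all $0<\alpha\le\alpha_0$ and all independent sub-uniform $X_1,\dots,X_n$. If $3$ is replaced by a smaller constant, then for each fixed $\alpha<1/2$ and all large $n$ the inequality fails for some independent mid-p-values.
\end{corollary}

In contrast to Theorem 3 of \citet{rhl}, the variables need not be identically distributed, and $N$ does not depend on their distributions. The second statement shows that this cannot be achieved without a correction.

The constant comes from a balance of two effects. Suppose every $-\log Q_i$ lies on a lattice of span $\delta$. The sum then has an atom at the threshold, which is worth a shift of $\delta/2$. Near the centre of the distribution, the discretisation also lowers the sum by about $n\delta^2/24$. The best span is $\delta=6/n$, with net gain $3/(2n)$, or $3/n$ on the chi-square scale. Most of the proof is spent showing that no other configuration does better.

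\subsection{Numerical comparison}
The table evaluates the formulae at $x=t_{0.01,n}$, where uniform p-values would give $0.01$. The first two rows are guaranteed bounds. The third omits the error term and is only an approximation to the worst case.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $n=2$ & $n=20$ & $n=100$\\
\hline
\citet{rhl}, Theorem 2 (best of three bounds) & 0.033 & 0.079 & 0.072\\
Theorem~\ref{thm:fisher} & 0.019 & 0.017 & 0.015\\
Theorem~\ref{thm:fishersharp}, leading term & 0.014 & 0.0102 & 0.01003\\
\hline
\end{tabular}
\end{center}

It is natural to hope that $\Prob(F_n\ge x)\le S_{2n}(x-3/n)$ for \emph{all} $n$ and $x\ge2n$. This is false. Take three independent mid-p-values, each equal to $1/8$ with probability $1/4$ and to $5/8$ otherwise. Since $25/512<e^{-3}$, a single small value gives $F_3\ge6$. Hence $\Prob(F_3\ge6)=37/64>0.57$, whereas $S_6(5)<0.55$.

\section{Conclusion}\label{sec:conclusion}
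Whether mid-p-values are added or multiplied, one factor of two pays for the discreteness of all of them. For many independent tests the price is far smaller, and Theorems~\ref{thm:sumsharp} and~\ref{thm:fishersharp} give it to leading order.

We have not found the exact worst case for a general fixed $n$, nor an explicit $N$ in Corollary~\ref{cor}. For a given sample size, the guarantees to use are therefore those of Theorems~\ref{thm:sum} and~\ref{thm:fisher}. We do not know whether the correction $3/n$ is valid for every $n$ at conventional levels such as $\alpha\le0.05$.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
We use induction on $n$. The case $n=1$ is the inequality $\Prob(X\le u)\le2u$. For $n\ge2$, rescale so that $a_1=1$, and put $d=s-\sum a_i/2$. We may assume $d<0$, since otherwise the right-hand side is at least one.

The variable $V=\sum_{i\ge2}a_i(U_i-1/2)$ has a symmetric unimodal density. Thus $f(w)=2\Prob(V\le w)-1$ is odd, non-decreasing, and convex on $(-\infty,0]$. Write $W=d+1/2-X_1$ and $W_0=d+1/2-U_1$. Conditioning on $X_1$ and applying the induction hypothesis,
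\[
\Prob\Big(\sum a_iX_i\le s\Big)\le1+\E\min\{0,f(W)\},\qquad
2\,\Prob\Big(\sum a_iU_i\le s\Big)=1+\E f(W_0).
\]
Let $w_0=\max(d+1/2,0)$, and obtain $\tilde f$ from $f$ by replacing it on $[-w_0,w_0]$ with its chord, which passes through the origin. On $(-\infty,w_0]$, which contains the ranges of $W$ and $W_0$, the function $\tilde f$ is convex and $\tilde f\ge\min(0,f)$. If $w_0>0$, then $d<0$ implies that $[-w_0,w_0]$ lies within the range of $W_0$. Both $f$ and $\tilde f$ integrate to zero over that interval. Hence
\[
\E\min\{0,f(W)\}\le\E\tilde f(W)\le\E\tilde f(W_0)=\E f(W_0),
\]
which completes the induction.

For the last claim, Khintchine's representation of symmetric unimodal laws gives $\sum a_i(1/2-U_i)=RB$ in distribution, with $R>0$ and $B$ independent and $B$ uniform on $[-1,1]$. For $p,q\ge0$ we have $(p-q)_+e^q\le\sinh p$, because the maximum of the left side over $q$ is $p$ if $p\le1$ and $e^{p-1}$ otherwise. So for $y\ge0$ and $h>0$,
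\[
2\Prob(RB\ge y\mid R)=(1-y/R)_+\le e^{-hy}\sinh(hR)/(hR)=\E\{e^{h(RB-y)}\mid R\}.
\]
Take expectations, with $y=\sum a_i/2-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
Let $t=e^{-x/2}$ and $a>t$. Replacing $X_n,X_{n-1},\dots,X_1$ in turn by independent uniform variables can only increase $\E(a-\prod X_i)_+$. The function $S_{2n}$ is log-concave, with logarithmic derivative $-\eta/2$ at $x$. Therefore $\Prob(\prod U_i\le w)\le S_{2n}(x)(w/t)^\eta$ for all $w>0$, and
\[
\Prob(F_n\ge x)\le\frac{\E(a-\prod U_i)_+}{a-t}\le\frac{S_{2n}(x)}{a-t}\int_0^a(w/t)^\eta\,dw .
\]
The choice $a=t(1+1/\eta)$ gives the first bound. The factor $(1+1/\eta)^\eta$ increases with $\eta$, and $\eta\le1$.

For $x\ge2n$, the ratio of the $\chi^2_{2n}$ density to the density of $(x/2n)\chi^2_{2n}$ is at most $\exp\{n-x/2-n\log(2n/x)\}$ on $[x,\infty)$. The latter distribution gives this interval probability $S_{2n}(2n)<1/2$, which proves the last claim.
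\end{proof}

Theorems~\ref{thm:sumsharp} and~\ref{thm:fishersharp} are proved together, after some notation and three lemmas. Throughout, $n$ is large. The positive constants $C,c$ may change from line to line. They, and the constants implied by $O$ and $\asymp$, depend at most on $\epsilon$.

\paragraph{A common formulation.} Define
\[
\begin{array}{llllll}
\text{Fisher:}& b=1,&\psi(u)=-\log u,& z=x/2,&\theta=1-n/z,&\sigma=z/n;\\
\text{sums:}& b=0,&\psi(u)=-(1+\vartheta)u,& z=-(1+\vartheta)s,&\theta=\vartheta/(1+\vartheta),&\sigma=1.
\end{array}
\]
Put $\beta=\theta+b$, $\tau=1/(n\beta)$ and $\ell=\log n$. For sums, $\theta\asymp1-2s/n$. In both cases $0\le\theta<1$, $\sigma\ge1$ and $c/\sqrt n\le\beta\le2$. If $f_n$ is the density of $\sum\psi(U_j)$, both theorems say that
\begin{equation}\label{eq:goal}
\sup\Prob\Big\{\sum\psi(X_j)\ge z\Big\}=\Prob\Big\{\sum\psi(U_j)\ge z\Big\}+f_n(z)\big\{\tfrac32\tau+O(\ell^2\tau^2)\big\}.
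\end{equation}

Let $\Delta_j(u)=\E(u-U)_+-\E(u-X_j)_+$. This function vanishes outside $(0,1)$, satisfies $0\le\Delta_j(u)\le u^2/2$, and has right derivative $\Delta_j'(u)=\Prob(U\le u)-\Prob(X_j\le u)$. Its first term has second derivative at most one, and the subtracted term is convex. Hence $0\le\Delta_j(u+w)\le\Delta_j(u)+w\Delta_j'(u)+w^2/2$ for all $w$. Taking $w=-\Delta_j'(u)$ gives
\[
\Delta_j'(u)^2\le2\Delta_j(u).
\]

Let $K$ be the density of $\psi(U)$, let $J$ be its support, and put $A=\E e^{\theta\psi(U)}$. For $y=\psi(u)\in J$ define $\rho_j(y)=\Delta_j(u)/K(y)$ and
\[
k(y)=e^{\theta y}K(y)/A,\qquad r_j(y)=e^{\theta y}\rho_j(y)/A,\qquad d_j(y)=e^{\theta y}\Delta_j'(u)/A,
\]
all extended by zero outside $J$. By the choice of $\theta$, the probability density $k$ has mean $z/n$. Also set
\[
\mu_j(dy)=A^{-1}e^{\theta y}\,\Prob\{\psi(X_j)\in dy\},\qquad H(y)=e^{\theta y}1_{\{y\le0\}}.
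\]
Write $D$ for the distributional derivative, $\|\cdot\|$ for the total variation norm, and $k^j$ for convolution powers. The function $\rho_j$ is Lipschitz on the line, and $(b-D)\rho_j=\Delta_j'(u)$ almost everywhere on $J$. Consequently
\begin{equation}\label{eq:basic}
H*\mu_j=H*k-d_j,\quad d_j=(\beta-D)r_j,\quad \mu_j=k-(\theta-D)d_j,\quad d_j^2\le2kr_j .
\end{equation}
The first and last of these relations hold at every point.

We measure the discreteness of $X_j$ by $v_j=\int r_j$, and put
\[
L=\sum v_j,\qquad \Pi=\prod\|\mu_j\|=\prod(1-\theta\beta v_j)\le e^{-\theta\beta L}.
\]
Let $M_j=\mu_{j+1}*\dots*\mu_n$, $p_j=k^{j-1}*M_j$ and $g=k^n(z)$. Replacing one variable at a time,
\begin{equation}\label{eq:telescope}
\mathcal E:=H*M_0(z)-H*k^n(z)=-\sum_{j=1}^n d_j*p_j(z).
\end{equation}
After multiplication by $e^{\theta z}A^{-n}$, claim \eqref{eq:goal} reads $\sup\mathcal E=g\{\frac32\tau+O(\ell^2\tau^2)\}$.

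For Fisher's statistic, $k(y)=\sigma^{-1}e^{-y/\sigma}$ on $J$ and $r_j\le k/2$. For sums, $k(y)\asymp e^y$ on $J=[-1-\vartheta,0]$ and $r_j(y)\le y^2k(y)/2$. So in both cases $k$ is log-concave with variance $\asymp\sigma^2$, $\|Dk\|\le C/\sigma$, and
\[
k,\ r_j,\ |d_j|\ \le\ e_\sigma,\qquad\text{where } e_\sigma(y)=C\sigma^{-1}e^{-c|y|/\sigma}.
\]
Splitting the integral at $|y|=C\sigma\ell$ gives
\begin{equation}\label{eq:moments}
\int(1+|y|/\sigma)^q\,r_j(y)\,dy\le C(\ell^qv_j+n^{-9}),\qquad q=1,2.
\end{equation}
Write $\hat k(\xi)=\int e^{\mathrm i\xi y}k(y)\,dy$. We have $k\ge c/\sigma$ on an interval of length $\sigma$, and $|\hat k(\xi)|\le\|Dk\|/|\xi|$. Together these give
\begin{equation}\label{eq:khat}
|\hat k(\xi)|\le(1+c\sigma^2\xi^2)^{-1/2}.
\end{equation}
Call an index $j$ \emph{fine} if $v_j\le c_0$, where $c_0$ is a sufficiently small constant.

\begin{lemma}\label{lem:local}
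\emph{(i)} We have $g\asymp1/(\sigma\sqrt n)$ and $H*k^n(z)\ge c\min(1,g/\theta)$.

\emph{(ii)} For all $y$,
\[
|k^{n-1}(z-y)-g|\le Cg(1+|y|/\sigma)^2/n,\qquad |Dk^{n-1}(z-y)|\le Cg(1+|y|/\sigma)/n.
\]

\emph{(iii)} Let $\nu$ be a convolution of probability measures, at least $n/3$ of which are either $k$ or $\mu_j/\|\mu_j\|$ with $j$ fine. Then $|\hat\nu(\xi)|\le e^{-cn\sigma^2\xi^2}$ for $|\xi|\le1/\sigma$, and $\|e_\sigma*\nu\|_\infty\le Cg$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:khat} and Fourier inversion, the $q$th derivatives of $k^n$ and $k^{n-1}$ are bounded by $C(\sigma\sqrt n)^{-q-1}$ for $q=0,1,2$. A log-concave density with unit variance is at least $1/8$ at its mean \citep[Lemma 5.5]{lv}, so $g\asymp1/(\sigma\sqrt n)$. It follows that $k^n\ge g/2$ on $[z,z+c\sigma\sqrt n]$. Now use $H*k^n(z)=\int_0^\infty e^{-\theta w}k^n(z+w)\,dw$.

(ii) Let $\phi(\xi)=\hat k(\xi)e^{-\mathrm i\xi z/n}$. Then $|\mathrm{Im}\,\phi|\le C|\sigma\xi|^3$, so $|\mathrm{Im}(\phi^{n-1})|\le Cn|\sigma\xi|^3|\phi|^{n-2}$. At the mean $z'=z-z/n$ of $k^{n-1}$,
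\[
|Dk^{n-1}(z')|\le\int|\xi\,\mathrm{Im}(\phi^{n-1})|\,d\xi\le Cg/(\sigma n).
\]
Since $|z-z'|\le C\sigma$ and $\|D^2k^{n-1}\|_\infty\le Cg/(\sigma^2n)$, we get $|Dk^{n-1}(z-y)|\le Cg(1+|y|/\sigma)/(\sigma n)$. Integrating gives the first inequality with $k^{n-1}(z)$ in place of $g$. Averaging that inequality against $k(y)$ shows that $k^{n-1}(z)=g+O(g/n)$.

(iii) For $|\xi|\le1/\sigma$, \eqref{eq:basic} gives $|\hat\mu_j-\hat k|\le Cv_j$. So for fine $j$, the function $\phi_j=\hat\mu_j/\|\mu_j\|$ has modulus at most $1-c$ when $1/(2\sigma)\le|\xi|\le1/\sigma$. Every characteristic function satisfies $1-|\phi_j(2\xi)|^2\le4\{1-|\phi_j(\xi)|^2\}$. Iterating, $|\phi_j(\xi)|\le e^{-c\sigma^2\xi^2}$ for $|\xi|\le1/\sigma$, which proves the first claim. Esseen's concentration inequality \citep[Chapter 1]{petrov} states that
\[
\sup_y\nu([y,y+\sigma])\le C\sigma\int_{|\xi|\le1/\sigma}|\hat\nu(\xi)|\,d\xi .
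\]
The right side is at most $C/\sqrt n$, and summing over intervals of length $\sigma$ gives the second claim.
\end{proof}

The next lemma disposes of configurations that are too discrete. Put
\[
\varepsilon_n=(\ell\theta+1)\beta L/\sqrt n+L/n+n^{-5}.
\]

\begin{lemma}\label{lem:reduce}
Uniformly over configurations with $\mathcal E\ge0$, we have $\Pi\ge c$ and $\varepsilon_n\to0$.
\end{lemma}

\begin{proof}
Since $\Pi\ge c$ implies $\theta\beta L\le C$, it suffices to prove that $\Pi\ge c$, $L=o(n)$ and $\beta L=o(\sqrt n)$. By passing to subsequences we need only consider two cases.

\emph{Case 1: $\theta\sqrt n\to\infty$.} Label the variables so that $v_1$ is smallest. Then $\|M_1\|\le\Pi^{1/2}$. By Lemma~\ref{lem:local}(i) and $\mathcal E\ge0$,
\[
H*M_0(z)\ge cg/\theta\ge c/(\sigma\theta\sqrt n).
\]
We also have $H*\mu_1\le2/\sigma$. This follows from $\Prob(X_1\le u)\le2u$ for Fisher's statistic, and from $\|\mu_1\|\le1$ for sums. If fewer than half of the indices were fine, we would get $H*M_0(z)\le2\Pi^{1/2}/\sigma\le2e^{-cn\theta^2}/\sigma$, a contradiction. So Lemma~\ref{lem:local}(iii) applies to $M_1/\|M_1\|$, and
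\[
cg/\theta\le(H*k+|d_1|)*M_1(z)\le C(1/\theta+1)\,g\,\Pi^{1/2}.
\]
Thus $\Pi\ge c$ and $\theta\beta L\le C$. Hence $\beta L\le C/\theta=o(\sqrt n)$ and $L\le C/\theta^2=o(n)$.

\emph{Case 2: $\theta\sqrt n$ is bounded.} Let $L_0=\sum\int\rho_j$. Truncation at $|y|=C\ell$ shows that $L\le C(L_0+1)$. The variables $\psi(X_j)$ have uniformly bounded third absolute moments, and $\sum\E\psi(X_j)=n\E\psi(U)-bL_0$. For sums, $\sum\var\psi(X_j)=n\var\psi(U)-2L_0$. For Fisher's statistic, $\var\psi(X_j)\le\E(1+\log X_j)^2\le1=\var\psi(U)$, because $(1+\log u)^2$ is convex on $(0,1]$.

Pass to a subsequence along which the following limits exist:
\[
\frac{z-n\E\psi(U)}{\sqrt n}\to\zeta<\infty,\qquad \frac{bL_0}{\sqrt n}\to a\le\infty,\qquad \frac1n\sum\var\psi(X_j)\to V\le V_0=\lim\var\psi(U).
\]
Here $\zeta\ge0$, and $\zeta>0$ for sums. Suppose that $a>0$ for Fisher's statistic, or that $V<V_0$ for sums. By Lyapunov's theorem, or Chebyshev's inequality if $V=0$ or $a=\infty$,
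\[
\Prob\Big\{\sum\psi(X_j)\ge z\Big\}\to1-\Phi\Big(\frac{\zeta+a}{\sqrt V}\Big)<1-\Phi\Big(\frac{\zeta}{\sqrt{V_0}}\Big),
\]
where $\Phi$ is the standard normal distribution function. The right side is the limiting tail for uniform variables, so this contradicts $\mathcal E\ge0$. Therefore $L=o(\sqrt n)$ for Fisher's statistic and $L=o(n)$ for sums. In both cases $\beta L=o(\sqrt n)$ and $\Pi\ge1-\theta\beta L\to1$.
\end{proof}

Let $m=\lceil C_0\ell\rceil$, with $C_0$ a sufficiently large constant.

\begin{lemma}\label{lem:expand}
Suppose that $\Pi\ge c$, $\varepsilon_n\to0$, and $v_j\le v$ for all $j\le2m$. Then
\begin{equation}\label{eq:rough}
\mathcal E/g\le C(\sqrt v+\ell v+n^{-8})-c\beta L.
\end{equation}
If in addition $v=O(\tau^2)$ and $L=O(n\tau^2)$, then
\begin{align}
\mathcal E&=-d_1*M_1(z)-g\beta L+O(g\ell^2\tau^2),\label{eq:exact}\\
k*M_1(z)&=g\{1+O(\ell\tau)\},\label{eq:kM}\\
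r_1*M_1(z)&\le g\{3v+O(\ell^2\tau^3)\}.\label{eq:rM}
\end{align}
\end{lemma}

\begin{proof}
Since $L=o(n)$, all but $o(n)$ indices are fine. Hence Lemma~\ref{lem:local}(iii) applies to each long convolution below.

\emph{Step 1: the terms $j>m$ of \eqref{eq:telescope}.} By \eqref{eq:basic},
\[
\hat\mu_j-\|\mu_j\|\hat k=\theta\beta(v_j\hat k-\hat r_j)-\{\mathrm i\xi(\theta+\beta)-\xi^2\}\hat r_j ,
\]
and by \eqref{eq:moments}, $|v_j\hat k-\hat r_j|\le C\sigma|\xi|(\ell v_j+n^{-9})$. Each $\|\mu_j\|$ is at least $\Pi\ge c$. With $w=\sigma\sqrt n|\xi|$ it follows that
\[
\sum_j\big|\hat\mu_j/\|\mu_j\|-\hat k\big|\le C\varepsilon_n(w+w^2).
\]
Let $j>m$. For $|\xi|\le1/\sigma$, exchanging one factor at a time gives
\[
\big|\hat p_j/\|p_j\|-\hat k^{n-1}\big|\le C\varepsilon_n(w+w^2)e^{-cw^2}.
\]
For $|\xi|>1/\sigma$, both transforms are bounded by $(1+c\sigma^2\xi^2)^{-m/2}$. The integral of $1+|\xi|$ times this bound over that region is at most $n^{-6}/\sigma$, by the choice of $C_0$. Fourier inversion yields
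\begin{equation}\label{eq:llt}
\big\|D^q(p_j/\|p_j\|-k^{n-1})\big\|_\infty\le C\varepsilon_n\,g\,n^{-q/2},\qquad q=0,1.
\end{equation}
Now $d_j*p_j=\beta\,r_j*p_j-r_j*Dp_j$. Combining \eqref{eq:llt}, Lemma~\ref{lem:local}(ii), \eqref{eq:moments} and $\beta\ge c/\sqrt n$, we obtain
\begin{equation}\label{eq:gain}
d_j*p_j(z)=\|p_j\|\,g\big[\beta v_j\{1+O(\varepsilon_n+\ell^2\tau)\}+O(n^{-9})\big],\qquad j>m.
\end{equation}

\emph{Step 2: an inequality for pairs.} By \eqref{eq:basic}, $r_i*\mu_j=r_i*k-d_i*d_j+b\,r_i*d_j$. Moreover,
\[
|d_i(y)d_j(y')|\le2\{k(y)r_i(y)k(y')r_j(y')\}^{1/2}\le r_i(y)k(y')+k(y)r_j(y').
\]
Therefore
\begin{equation}\label{eq:pair}
r_i*\mu_j\le(2r_i+r_j)*k+r_i*|d_j| .
\end{equation}
This holds everywhere, since both sides are continuous. We also have, for every $a>0$,
\begin{equation}\label{eq:amgm}
|d_j|\le ak+r_j/(2a).
\end{equation}
For $i,j<2m$, apply \eqref{eq:pair} to $r_i*\mu_{j+1}$ and use Lemma~\ref{lem:local}(iii). This gives the first bound below, and the second then follows from \eqref{eq:amgm} by optimising $a$:
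\begin{equation}\label{eq:small}
\|r_i*M_j\|_\infty\le Cvg,\qquad \big\||d_j|*M_j\big\|_\infty\le C\sqrt v\,g.
\end{equation}

\emph{Step 3: the terms $j\le m$.} For $2\le j\le m$,
\[
d_j*p_j=\{(\beta-D)k\}*k^{j-2}*r_j*M_j ,
\]
which is $O(vg)$ by \eqref{eq:small} and $\|Dk\|\le C$. The term $j=1$ is $O(\sqrt v\,g)$. Together with \eqref{eq:gain} and $\sum_{j\le m}v_j\le mv$, this proves \eqref{eq:rough}.

Under the additional assumptions, $\beta L=O(\tau)$, $\varepsilon_n=O(\tau)$ and $\|p_j\|=1-O(\tau)$. The same estimates then give \eqref{eq:exact}.

\emph{Step 4: the term $j=1$.} For $3\le j\le m+1$,
\[
p_j-p_{j-1}=\{(\theta-D)k\}*k^{j-3}*d_j*M_j=O(\sqrt v\,g).
\]
Summing over $j$ and applying \eqref{eq:llt} to $p_{m+1}$, we get $\|p_2-k^{n-1}\|_\infty=O(\ell\tau g)$. In the same way $k*M_1=k*p_2+O(\sqrt v\,g)$, which gives \eqref{eq:kM}.

Finally, \eqref{eq:pair} gives
\[
r_1*M_1\le(2r_1+r_2)*p_2+|d_2|*r_1*M_2.
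\]
At $z$, the first term is at most $g\{3v+O(\ell^2\tau^3)\}$, by Lemma~\ref{lem:local}(ii) and \eqref{eq:moments}. The Cauchy--Schwarz inequality gives $\|d_2\|\le\sqrt{2v}$, so the second term is $O(v^{3/2}g)$ by \eqref{eq:small}. This proves \eqref{eq:rM}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sumsharp} and~\ref{thm:fishersharp}]
\emph{Upper bound.} We may assume $\mathcal E\ge0$. Label the variables so that $v_1\le\dots\le v_n$, and put $v=L/(n-2m)$. Then $v_j\le v$ for $j\le2m$, and Lemma~\ref{lem:reduce} allows us to use Lemma~\ref{lem:expand}.

By \eqref{eq:rough}, $v/\tau\le C(\sqrt v+\ell v+n^{-8})$. Since $\ell\tau\to0$, this forces $v=O(\tau^2)$, and hence $L=O(n\tau^2)$. Now use \eqref{eq:amgm} with $a=3\tau/2$ in \eqref{eq:exact}. By \eqref{eq:kM} and \eqref{eq:rM},
\[
\mathcal E/g\le\tfrac32\tau+v/\tau-\beta L+O(\ell^2\tau^2).
\]
The middle terms nearly cancel, since $v/\tau-\beta L=2m\beta v=O(\ell\tau^2)$. This proves the upper bound.

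\emph{Lower bound.} Choose $\delta=6\tau\{1+O(\tau)\}$, requiring for sums that $(1+\vartheta)/\delta$ be an integer. For $j\ge2$, divide $J$ into cells using the grid $\delta\Z$. Let $X_j$ be the conditional mean of $U_j$ given the cell containing $\psi(U_j)$. This is the mid-p-value of the cell index. The variable $\psi(X_j)$ takes values in $\kappa+\delta\Z$, where $\kappa=\log\{2/(1+e^{-\delta})\}$ for Fisher's statistic and $\kappa=\delta/2$ for sums. Define $X_1$ in the same way from the grid $z-n\kappa+\delta\Z$. At most two of its cells are incomplete.

Consider a cell whose image under $\psi^{-1}$ has length $w$. On that image, $\Delta_j$ is half the squared distance to the nearer endpoint. Its integral there is $w^3/24$, and $-\Delta_j'=w/2$ at the midpoint. Within a cell, $k$ and $K$ vary by factors $1+O(\delta)$, and a complete cell has $w=\delta K\{1+O(\delta)\}$. Since $v_j=\int kK^{-3}\Delta_j\,du$, we obtain
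\[
v_j=\frac{\delta^2}{24}\{1+O(\delta)\}\quad\text{for all } j,\qquad \beta L=\tfrac32\tau+O(\tau^2).
\]
All the assumptions of Lemma~\ref{lem:expand} therefore hold, with $v=\max_j v_j$.

The variable $z-\sum_{j\ge2}\psi(X_j)$ lies on the lattice that carries the atoms of the complete cells of $\psi(X_1)$. At each such atom, $-d_1=(\delta/2)k\{1+O(\delta)\}$. Outside $J$, both $d_1$ and $k$ vanish. At the remaining lattice points, of which there are at most two, $|d_1|+\delta k\le C\delta$. Each atom of $M_1$ has mass at most $C\delta\|k*M_2\|_\infty\le C\delta g$, because $\mu_2(\{y\})\le C\delta k(y)$. Hence, by \eqref{eq:kM},
\[
-d_1*M_1(z)=\frac\delta2\,k*M_1(z)\{1+O(\delta)\}+O(\delta^2g)=g\{3\tau+O(\ell\tau^2)\}.
\]
Substituting in \eqref{eq:exact} gives $\mathcal E=g\{\frac32\tau+O(\ell^2\tau^2)\}$, which completes the proof of \eqref{eq:goal}.

For sums, Lemma~\ref{lem:local}(i) and $\theta\ge c/\sqrt n$ also give $g\le C\theta\,H*k^n(z)$. This is the estimate $G_n'(s)=O\{\vartheta G_n(s)\}$ quoted after Theorem~\ref{thm:sumsharp}.
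\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $x=t_{\alpha,n}+3/n$. By the central limit theorem, $x\ge t_{\alpha_0,n}\ge2n+c\sqrt n$ for large $n$, where $c>0$ now depends on $\alpha_0$. So $2-2n/x\ge1+c'/\sqrt n$ for some $c'>0$, and this margin exceeds the relative error in Theorem~\ref{thm:fishersharp}. The chi-square density decreases beyond $2n-2$, and therefore
\[
\Prob(F_n\ge x)\le S_{2n}(x)+\frac3n|S_{2n}'(x)|\le S_{2n}(x-3/n)=\alpha .
\]
Conversely, fix $\alpha<1/2$ and $\gamma<3$, and let $x=t_{\alpha,n}+\gamma/n$. Then $2-2n/x\to1$, and the density varies by a factor $1+o(1)$ between $t_{\alpha,n}$ and $x$. By Theorem~\ref{thm:fishersharp}, the supremum over independent mid-p-values is $\alpha+\{3-\gamma+o(1)\}|S_{2n}'(x)|/n$, which exceeds $\alpha$ for large $n$.
\end{proof}

\end{document}
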